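# Perfect Matchings via Uniform Sampling: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Goel, Kapralov, and Khanna showed that a $d$-regular bipartite graph on $2n$ vertices retains a perfect matching with high probability when its edges are sampled independently at rate $p = O(\frac{n\ln n}{d^2})$. Their proof decomposes the graph into well-connected pieces, maps minimal witnesses to Hall's theorem injectively to cuts, and then adapts Karger's sampling theorem. We give a one-page proof that needs none of these steps and uses only Hall's theorem and Jensen's inequality. It takes a single union bound over all vertex sets, and estimates the sum by letting every vertex point to the first member of its closed neighborhood in a random order. The same calculation shows that the smaller rate $p = \frac{3n}{d^2} + \frac{4\ln n}{d}$ suffices.

## 1 Introduction

Let $G=(U,V,E)$, with $E\subseteq U\times V$, be a bipartite graph in which all degrees equal $d\ge 1$. We write $n=|U|=|V|$ and $m=nd$. There are no parallel edges, so $d\le n$. Such a graph has a perfect matching by Hall's theorem [11], and Cole, Ost, and Schirra [4] showed how to find one in $O(m)$ time. Goel, Kapralov, and Khanna [8] beat this bound on dense graphs by running the Hopcroft–Karp algorithm [12] on a random subgraph. Their main theorem states that, for a suitable constant $c$, sampling the edges at rate $p=\frac{cn\ln n}{d^2}$ preserves a perfect matching with high probability.

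The proof in [8] has three stages. The graph is first split into pieces with large minimum cuts and few edges between them. Within each piece, distinct minimal witnesses to Hall's theorem are shown to give distinct cuts. The cut-counting argument behind Karger's sampling theorem [13] is then applied to each piece. Later work of the same authors [9] develops this method through an uncrossing theorem. Azarmehr, Blum, and Vakilian [3] recently extended the sampling theorem to a class of unbalanced graphs, again by decomposing and counting cuts. Glebov, Luria, and Simkin [7] proved a sharper hitting-time result for $d=\omega(n/\ln^{1/3}n)$, using a structural description of the small cuts. The $O(n\ln n)$ time random walk algorithm of [10] supersedes the algorithm of [8], but it samples adaptively and does not address uniform sampling.

In this paper we prove the sampling theorem for all $d$ by a direct union bound (Theorem 2.1 in Section 2). The apparent obstacle to a union bound is that $G$ may have many small cuts, or even be disconnected. We show that all cuts together contribute only a factor of $O(4^{n/d})$. Every witness set contains at least $d/2$ more edges than half of its cut, and this surplus pays for that factor. The running time of [8] follows in Section 3.

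The ingredients have precedents. The comparison of witness sets with cuts (Lemma 2.2) appears in [8] and, in essence, in [7]. The sum in Lemma 2.3 is a ferromagnetic Ising partition function, for which sharp upper bounds are due to Galvin and Tetali [5] and to Sah, Sawhney, Stoner, and Zhao [15]. We need only a crude bound and prove it from scratch. The roots in that proof form the independent set in the random-order proof of the Caro–Wei bound (see [1]), and averaging over a random order is familiar from Radhakrishnan's proof of Bregman's theorem [14]. Letting each vertex select a random incident edge, so that few selected edges cross a small cut, is the idea behind 2-out contraction [6] and star contraction [2]. Our contribution is to combine these ideas into an argument that replaces all three stages of [8].

The argument also gives the rate $O(\frac{n}{d^2}+\frac{\ln n}{d})$, which to our knowledge is new. For $\sqrt{n/\ln n}<d\le n/\ln n$, there are graphs on which every rate $o(\frac{n}{d^2\ln n})$ fails [8, Theorem 4.1], so the gap between the upper and lower bounds drops from $O(\ln^2 n)$ to $O(\ln n)$. For larger $d$ our rate is $O(\frac{\ln n}{d})$, the order needed just to avoid isolated vertices.

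## 2 Uniform Sampling for Perfect Matchings: A Direct Union Bound

Let $G'$ be the subgraph of $G$ that contains each edge independently with probability $p$. A rate above 1 is taken to mean $G'=G$, in which case there is nothing to prove. Part (a) below is the main theorem of [8].

**Theorem 2.1** *Let $G(U,V,E)$ be a $d$-regular bipartite graph with $n\ge2$ vertices on each side. If $\frac{4\ln n}{d}\le p\le 1$, then*

$$\Pr[G'\text{ has no perfect matching}]\;\le\; e^2\cdot 4^{n/d}\cdot e^{-pd/2}.$$

*In particular, this probability is*

*(a) at most $30\,n^{-c/2}$ when $p=\frac{cn\ln n}{d^2}$ with $c\ge4$;*

*(b) at most $8\,n^{-2}$ when $p=\frac{3n}{d^2}+\frac{4\ln n}{d}$.*

We first compare witness sets with cuts, and then bound a weighted sum over all cuts. For a vertex set $S$, let $\delta(S)$ denote the set of edges with exactly one endpoint in $S$.

### 2.1 Witness Sets and Cuts

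Call a pair $(A,B)$ with $A\subseteq U$ and $B\subseteq V$ *relevant* if $|A|>|B|$. Its *witness set* is $E(A,B)=E\cap(A\times(V\setminus B))$. If $G'$ has no perfect matching, then by Hall's theorem some $A\subseteq U$ has fewer than $|A|$ neighbors in $G'$. Taking $B$ to be the set of these neighbors gives a relevant pair whose witness set contains no sampled edge.

**Lemma 2.2** *Every relevant pair satisfies $2|E(A,B)|\ge|\delta(A\cup B)|+d$.*

**Proof:** Let $a=|E(A,B)|$, and let $b$ be the number of edges between $B$ and $U\setminus A$, so that $a+b=|\delta(A\cup B)|$. Both $d|A|-a$ and $d|B|-b$ count the edges between $A$ and $B$. Hence $a-b=d(|A|-|B|)\ge d$. Adding this to the expression for $a+b$ gives the claim. ∎

### 2.2 A Random Ordering

**Lemma 2.3** *For every simple $d$-regular graph on $N$ vertices and every $x>0$,*

$$\sum_{S}x^{2|\delta(S)|/(d+1)}\;\le\;2^{N/(d+1)}(1+x)^N,$$

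*where $S$ ranges over all sets of vertices.*

**Proof:** Order the vertices uniformly at random. For each vertex $v$, let $f(v)$ be the earliest among $v$ and its $d$ neighbors. Call $v$ a *root* if $f(v)=v$, and let $r$ be the number of roots. For a set $S$, let $k(S)$ be the number of vertices $v$ such that exactly one of $v$ and $f(v)$ lies in $S$. Each $f(v)$ is uniformly distributed over its $d+1$ candidates. An edge $uv\in\delta(S)$ contributes 1 to $k(S)$ if $f(u)=v$ or $f(v)=u$, and these events are disjoint. Therefore

$$\mathbf{E}[r]=\frac{N}{d+1},\qquad \mathbf{E}[k(S)]=\frac{2|\delta(S)|}{d+1}.$$

Now fix the order, and build $S$ by placing the vertices inside or outside it one at a time, in that order. A root has two choices, and it is not counted in $k(S)$ under either. For any other vertex $v$, the vertex $f(v)$ has already been placed. Then $v$ either joins the side of $f(v)$ and is not counted, or takes the opposite side and is counted. Thus $\sum_S x^{k(S)}=2^r(1+x)^{N-r}$, and so for every order

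$$\sum_S 2^{-r}x^{k(S)}\le(1+x)^N.$$

Take expectations, and apply Jensen's inequality $e^{\mathbf{E}[Y]}\le\mathbf{E}[e^Y]$ to each term:

$$\sum_S 2^{-\mathbf{E}[r]}\,x^{\mathbf{E}[k(S)]}\;\le\;\sum_S\mathbf{E}\big[2^{-r}x^{k(S)}\big]\;\le\;(1+x)^N.$$

Substituting the two expectations proves the lemma. ∎

### 2.3 Proof of Theorem 2.1

A witness set $E(A,B)$ contains no sampled edge with probability $(1-p)^{|E(A,B)|}\le e^{-p|E(A,B)|}$. By the union bound, the probability that $G'$ has no perfect matching is at most

$$\begin{aligned}
\sum_{(A,B)\text{ relevant}}e^{-p|E(A,B)|}
&\le e^{-pd/2}\sum_{S\subseteq U\cup V}e^{-p|\delta(S)|/2}\\
&\le e^{-pd/2}\sum_{S\subseteq U\cup V}(1/n)^{2|\delta(S)|/(d+1)}\\
&\le e^{-pd/2}\cdot 4^{n/d}\cdot e^2.
\end{aligned}\tag{1}$$

The first inequality is Lemma 2.2, together with the fact that $S=A\cup B$ determines $(A,B)$. The second uses $p\ge\frac{4\ln n}{d}$. The third is Lemma 2.3 with $N=2n$ and $x=1/n$, since $(1+1/n)^{2n}\le e^2$.

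In case (a), the hypothesis on $p$ holds because $d\le n$. The bound equals $e^2(4n^{-c/2})^{n/d}$, which is at most $4e^2n^{-c/2}<30\,n^{-c/2}$ because $4n^{-c/2}\le1$ and $n/d\ge1$. In case (b), the bound equals $e^2(4e^{-3/2})^{n/d}\,n^{-2}<8\,n^{-2}$. ∎

The same calculation gives an analogue of [8, Remark 2.5], with no restriction to minimal witness sets or to pieces of a decomposition.

**Remark 2.4** *Let $\epsilon\in(0,1)$, and suppose that $q=\epsilon^2p/3$ is at least $\frac{3n}{d^2}+\frac{4\ln n}{d}$, where $p\le1$. Then with probability at least $1-16/n^2$, the number of sampled edges in every witness set is within a factor $1\pm\epsilon$ of its expectation.*

Indeed, the Chernoff bound shows that a given witness set violates this with probability at most $2e^{-q|E(A,B)|}$. By (1) with $q$ in place of $p$, these terms sum to at most $16/n^2$.

## 3 An Algorithm for Perfect Matchings in Regular Bipartite Graphs

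For completeness we derive the running time of [8], slightly improved by part (b) of Theorem 2.1. The algorithm and the model are theirs: the adjacency lists are stored in arrays, and sampling costs $O(1)$ time per sampled edge.

**Theorem 3.1** *A perfect matching in a $d$-regular bipartite graph with $2n$ vertices and $m=nd$ edges can be found in expected time $O(\min\{m,\ \frac{n^{2.5}}{d}+n^{1.5}\ln n\})$.*

**Proof:** Let $p=\frac{3n}{d^2}+\frac{4\ln n}{d}$. If $p\sqrt n\ge1$, which includes all cases with $n\le3$, run the $O(m)$ time algorithm of [4]. Otherwise, sample $G'$ at rate $p$ and compute a maximum matching of $G'$, repeating with fresh samples until the matching is perfect.

The Hopcroft–Karp algorithm [12] takes $O((m'+n)\sqrt n)$ time on a sample with $m'$ edges. Since $\mathbf{E}[m']=pm\ge n$, one round takes expected time $O(pm\sqrt n)$. By Theorem 2.1(b), a round succeeds with probability at least $1/2$. Whether a round is executed depends only on earlier rounds, so the total expected time is also $O(pm\sqrt n)$.

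In both cases the expected time is $O(\min\{m,\ pm\sqrt n\})$, and $pm\sqrt n=\frac{3n^{2.5}}{d}+4n^{1.5}\ln n$. ∎

Since $d\le n$, this implies the bound $O(\min\{m,\frac{n^{2.5}\ln n}{d}\})$ of [8]. Considering $d\le n^{3/4}$ and $d>n^{3/4}$ separately shows that the running time is always $O(n^{1.75})$.
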